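\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp nonlinear stationary phase]{Sharp nonlinear stationary phase for oscillatory Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the oscillatory Riemann-Hilbert problems of the AKNS hierarchy, with a non-analytic phase that has finitely many stationary points of arbitrary orders. Do found their leading asymptotics for reflection coefficients that obey a size restriction and have two or three derivatives near the stationary points. We remove the size restriction, lower the regularity to the threshold of the linear theory in the Besov scale, and obtain an error bound in which every term is attained. We also prove a nonlinear van der Corput lemma, which is uniform in the phase.
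\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $L^2$-normalized Riemann-Hilbert problem (RHP) with jump $J$ asks for a $2\times2$ matrix function $M$, analytic off the real line, such that
\begin{equation}\label{rhp}
M_+=M_-J\ \text{ a.e. on }\R,\qquad M_\pm-I\in H_2(\C_\pm).
\end{equation}
Inverse scattering for the AKNS hierarchy \cite{BC} leads to the jump
\begin{equation}\label{jump}
J=\begin{pmatrix}1+pq&pe^{-it\theta}\\ qe^{it\theta}&1\end{pmatrix},
\end{equation}
where $p,q$ are the reflection coefficients and $\theta$ is a real phase. The solution of the underlying PDE is read off from the \emph{potentials}, the nontangential limits
\[
u(t)=\lim_{\lambda\to\infty}\lambda M_{12}(\lambda),\qquad v(t)=\lim_{\lambda\to\infty}\lambda M_{21}(\lambda).
\]

The study of $u,v$ for large $t$ began with Zakharov and Manakov \cite{ZM} and Its \cite{Its}. It was made rigorous for analytic phases by the steepest descent method of Deift and Zhou \cite{DZ93}. Non-analytic phases were treated by Varzugin \cite{Va} and, with the $\dbar$ method, by McLaughlin and Miller \cite{MM}. Do \cite[Theorem 1.1]{Do} obtained the leading asymptotics for non-analytic phases with stationary points of any order. His theorem has three limitations. It requires $pq<1$ at stationary points of order at least $3$, which excludes large focusing data. In general it needs two or three $L^2$ derivatives of $p,q$ near the stationary points. Finally, when there are several stationary points, its error is at best $O(t^{-\frac{3}{2(k+1)}+\varepsilon})$, where $k$ is the largest order. The first and third of these are left as questions in \cite{Do}.

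More is known for special phases. For NLS with an $H^1$ reflection coefficient the error is $O(t^{-3/4})$ \cite{DMM}, which improves on \cite{DZ03}, and Cuccagna and Pelinovsky \cite{CP} allow $H^s$ with $s>1/2$. Wang and Ma \cite{WM} treat the defocusing mKdV hierarchy with $H^{1,1}$ coefficients. Their error is $O(t^{-3/4})$ at simple stationary points and $O(t^{-\frac3{2(k+1)}})$ in the Painlev\'e region. Lenells \cite{Le} gives a steepest descent theorem for contours and jumps of low regularity. For Schwartz data and particular equations there are complete expansions \cite{DZ94,CL,HZ}. Do and Gressman \cite{DG} sharpened the linear estimates of \cite{Do}. They observed that such estimates lead to decay bounds, and suggested that they should improve the error terms for rough data.

If $q=0$, then $u=-\frac1{2\pi i}\int pe^{-it\theta}$. Our goal is to prove the nonlinear asymptotics in the whole range $1+pq>0$, with no more smoothness than this integral needs, and with the true error term.

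Fix $s>0$. Let $B=B^s_{1,\infty}(\R)$ be the Besov space with norm
\[
\|f\|_B=\|f\|_1+\sup_{y\ne0}|y|^{-s}\|\Delta_y^{[s]+1}f\|_1,\qquad \Delta_yf=f(\cdot+y)-f,
\]
and let $X=B\cap L^\infty$. For $f$ defined near $0$, we write $f=O_B(\varepsilon_R)$ if, for every $\Psi\in C_c^\infty(\R\setminus\{0\})$, we have $\|\Psi\, f(R\,\cdot)\|_B\le C_\Psi\varepsilon_R$ for all small $R>0$. We say that $f$ has \emph{exponent} $\gamma\in[0,2]$ at $\lambda$ if
\[
f(\lambda+x)-f(\lambda)-\dot f\,x=O_B(R^\gamma)
\]
for some constant $\dot f$, taken to be $0$ when $\gamma\le1$. Our assumptions are as follows.

\smallskip
(A) $\theta\in C^1(\R)$ is real. Its derivative has finitely many zeros $\lambda_1,\dots,\lambda_N$ and is locally in $B$ away from them.

(B) For small $x$ we have $\theta'(\lambda_j+x)=g_j(x)\Theta_j'(x)$, where $g_j$ is continuous, $g_j(0)=1$, and
\[
\Theta_j(x)=b_j|x|^{k_j+1}\ \ (\emph{extremum})\qquad\text{or}\qquad\Theta_j(x)=b_jx|x|^{k_j}\ \ (\emph{inflection}).
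\]
Here $b_j\neq0$, and the order $k_j>0$ need not be an integer.

(C) $p,q$ are continuous and locally in $B$ away from the $\lambda_j$, and $1+pq>0$.

(D) $p,q$ have exponent $\gamma_j$ at $\lambda_j$, and $g_j$ has exponent $\gamma_j$ at $0$.

(E) Let $\varphi_l=\varphi_0(\cdot-l)$, $l\in\mathbb Z$, be a $C_c^\infty$ partition of unity, and put $a_l=\|\varphi_lp\|_X+\|\varphi_lq\|_X$. The sum of $a_l^2+\mathsf w_la_l$ over large $|l|$ converges. The weights $\mathsf w_l$ depend only on $\theta,s$ and are defined in Section~\ref{s.red}. If $\theta$ is a polynomial near infinity, then $\mathsf w_l=|l|^{-(\deg\theta-1)s}$.
\smallskip

Put $D_\pm=\{\pm\theta'>0\}$ and $L=\ln(1+pq)$. Let $\epsilon_j=\sgn b_j$ at an extremum and $\epsilon_j=0$ at an inflection, and set
\begin{gather*}
h_j=t^{-\frac1{k_j+1}},\qquad\nu_j=-\frac{L(\lambda_j)}{2\pi},\qquad\alpha_j=\frac{2\epsilon_j\nu_j}{k_j+1},\\
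\omega_j(r)=-\frac1{2\pi}\int_{D_-\cap\{|y-\lambda_j|>r\}}\frac{L(y)\,dy}{y-\lambda_j}-\epsilon_j\nu_j\ln r .
\end{gather*}
Let $h$ be the largest $h_j$, and $h_*$ the largest $h_j$ among inflections. An empty maximum is $0$. The contributions of $\lambda_j$ are
\begin{equation}\label{uj}
\begin{aligned}
u_j&=U_j\,p(\lambda_j)\,h_j\exp\big(-i[t\theta(\lambda_j)+\alpha_j\ln t-2\omega_j]\big),\\
v_j&=-\overline{U_j}\,q(\lambda_j)\,h_j\exp\big(i[t\theta(\lambda_j)+\alpha_j\ln t-2\omega_j]\big).
\end{aligned}
\end{equation}
The constant $U_j$ is given by Proposition~\ref{model} and depends only on $\Theta_j$ and $p(\lambda_j)q(\lambda_j)$.

\begin{theorem}\label{main}
Assume \textup{(A)--(E)}. For all large $t$ the RHP \eqref{rhp}, \eqref{jump} has a unique solution, and $u,v$ exist. Moreover, as $t\to\infty$:

\textup{(i)} Suppose that $\gamma_j\notin\{0,\,1,\,(k_j+1)s-1\}$ for every $j$. Then $\omega_j=\lim_{r\to0}\omega_j(r)$ exists, and
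\begin{equation}\label{err}
\Big|u-\sum_ju_j\Big|+\Big|v-\sum_jv_j\Big|\lesssim t^{-s}+\sum_jh_j^{1+\gamma_j}+hh_*+h^3\ln^2t .
\end{equation}

\textup{(ii)} Suppose only that $\gamma_j=0$ for every $j$, and that $N\ge1$ and $s>\min_j\frac1{k_j+1}$. With $\omega_j=\omega_j(h_j)$ in \eqref{uj}, the left side of \eqref{err} is $o(h)$.

\textup{(iii)} Each of the four terms on the right of \eqref{err} is, for suitable data, the exact order of the left side along a sequence $t\to\infty$. The condition on $s$ in \textup{(ii)} is necessary, even when $q=0$.
\end{theorem}

\noindent\emph{Notes:} 1. Under the local hypotheses of \cite{Do} one may take $s=1$ and any $\gamma_j<1$ not exceeding the H\"older exponent of $\theta^{(k_j+1)}$ at $\lambda_j$. When these H\"older exponents equal $1$, the error is $O(t^{-\frac2{k+1}+\varepsilon})$ for every $N\ge1$, where $k=\max k_j$. For $N=0$ it is $O(t^{-1})$. No upper bound on $pq$ is needed.

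2. If $1/2<s<3/2$, functions in $H^s$ have exponent $s-\frac12$ everywhere, by scaling and the Sobolev embedding. So for a polynomial phase with $N\ge1$ and any $p,q\in H^s(\R)$ with $1+pq>0$, the error is $O(h^{s+1/2})$. No extra decay is required, since (E) follows from the Cauchy-Schwarz inequality.

3. Functions in $C^s$, $0<s<1$, have exponent $s$. Thus H\"older continuity of any order above $\frac1{k+1}$ suffices for the leading asymptotics. Part (ii) covers continuous coefficients of bounded variation.

4. The term $h^3\ln^2t$ has no linear counterpart. Neither has $hh_*$ when $h_*\ll h$: it is an interaction between two stationary points, and it is computed in \eqref{refined}.

5. The excluded positive values of $\gamma_j$ are handled by lowering $\gamma_j$ slightly, at a cost of $t^\varepsilon$. We do not determine the exact logarithms there. Outside the Besov scale, linear sufficient conditions such as $\hat p\in L^1$ should not be expected to carry over: Chen \cite{Ch} has shown that the usual modified scattering for NLS can fail for integrable initial data.

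\smallskip
We do not claim that \eqref{err} is uniform when stationary points merge. The decay rate is uniform, by the following nonlinear van der Corput lemma.

\begin{theorem}\label{vdc}
Let $k\ge1$ be an integer, and let $\theta\in C^{k+1}(\cI)$ be real with $|\theta^{(k+1)}|\ge1$ on an interval $\cI\subseteq\R$. Let $p,q\in L^2\cap BV$ vanish off $\cI$, with $1+pq>0$.

\textup{(i)} If $\sup|p-\bar q|\le2-\eta$ with $\eta>0$, then the RHP is uniquely solvable for all $t>0$, and
\[
|u(t)|+|v(t)|\le Ct^{-\frac1{k+1}}.
\]
The constant depends only on $k$, $\eta$ and the total variations of $p,q$.

\textup{(ii)} If instead $p,q$ are continuous, the same holds for $t\ge t_0$, with $C$ and $t_0$ depending only on $k,p,q$.
\end{theorem}

Part (i) includes $q=\bar p$ of any size, and $q=-\bar p$ with $\sup|p|<1$. Since a linear function may be added to $\theta$, the bound is uniform in the space variable of the PDE.

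\subsection{Notational conventions}
We write $Cf(z)=\frac1{2\pi i}\int\frac{f(x)}{x-z}dx$ and denote its boundary values by $C_\pm f$. Thus $\pm C_\pm$ are the orthogonal projections onto $H_2(\C_\pm)$. We put $S=C_++C_-$ and $\hat f(\xi)=\int fe^{-ix\xi}dx$. The Pauli matrices are $\sigma_2,\sigma_3$. For $F\in L^1+L^2$, the symbol $\int F$ means the nontangential limit of $\int\frac z{z-x}F(x)\,dx$ as $z\to\infty$. On $L^1$ this is the usual integral. Constants in $\lesssim$ never depend on $t$ or on the scale $R$, and $O(t^{-\infty})$ means $O(t^{-\ell})$ for every $\ell$. A smooth function has \emph{size $A$ at scale $R$} if its $\ell$-th derivative is $O_\ell(AR^{-\ell})$ on $|x|\sim R$ for all $\ell\ge0$.

\section{Outline of the proof of Theorem~\ref{main}}

We start, as \cite{Va,Do} do, from the Beals-Coifman equation and the scalar conjugation of Deift and Zhou. We do not pass through a chain of intermediate RHPs. Instead we add the solutions of the $N$ model problems and compare the sum directly with the true solution.

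The comparison is a variational identity (Section~\ref{s.bc}). It expresses the error as one linear oscillatory integral plus a remainder that is \emph{quadratic} in the defect. The remainder is controlled by $L^2$ norms of Hardy projections. A function in $X$ has $s/2$ derivatives in the $L^2$ sense, so the remainder is no larger than the linear error. Section~\ref{s.lin} contains these estimates, and Section~\ref{s.delta} shows that the conjugation preserves their hypotheses.

The resolvent is needed only on $L^2$. In Section~\ref{s.solv} we bound it by positivity, which is why the size of $pq$ plays no role. Parts (i) and (ii) are proved in Section~\ref{s.red}, using properties of the models that are established in Section~\ref{s.model}. Part (iii) is proved in Section~\ref{s.sharp}, and Theorem~\ref{vdc} in Section~\ref{s.vdc}.

\section{Beals-Coifman formulation and a comparison identity}\label{s.bc}

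Let $\sigma=1_{D_+}-1_{D_-}$, and define
\[
K_\pm=\tfrac12(S\pm\sigma)=C_\pm1_{D_+}+C_\mp1_{D_-},\qquad\Sigma_\pm=\{x+iy:\pm y\sigma(x)>0\}.
\]
The operators $K_\pm$ are self-adjoint on $L^2$, and $K_\pm F$ is the boundary value of $CF$ from $\Sigma_\pm$. Also
\begin{equation}\label{transp}
K_+-K_-=\sigma,\qquad\int F\,K_+G=-\int G\,K_-F\quad(F,G\in L^2).
\end{equation}

Suppose that $p,q\in L^2\cap L^\infty$ and $\inf(1+pq)>0$, as is the case under (C) and (E). Then $L\in L^1\cap L^\infty$. Following \cite{DZ93}, let $\delta=\exp C(1_{D_-}L)$. Since $L$ is real, $\delta^{\pm1}-1\in H_2\cap H_\infty$ in each half-plane, and
\begin{equation}\label{delta}
\delta_+=\delta_-(1+1_{D_-}pq),\qquad|\delta_+\delta_-|=1 .
\end{equation}
Put
\begin{equation}\label{PQT}
\Omega=\delta_+\delta_-,\qquad P=p\,\Omega e^{-it\theta},\qquad Q=q\,\Omega^{-1}e^{it\theta},\qquad T=K_+PK_-Q .
\end{equation}
The matrix $M^\delta=M\delta^{-\sigma_3}$ has jump $J^\delta=\delta_-^{\sigma_3}J\delta_+^{-\sigma_3}=(I-w^-)^{-1}(I+w^+)$, where
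\[
w^\pm=\begin{pmatrix}0&P1_{D_\mp}\\Q1_{D_\pm}&0\end{pmatrix}.
\]
Let $C_w\mu=C_+(\mu w^-)+C_-(\mu w^+)$. By \cite{BC}, the relations $M^\delta_\pm=\mu(I\pm w^\pm)$ and $M^\delta=I+C(\mu(w^++w^-))$ give a bijection between solutions of the RHP and solutions $\mu\in I+L^2$ of $\mu=I+C_w\mu$.

On a row we have $C_w(n,m)=(K_-(Qm),K_+(Pn))$. By the Schur complement formula, $1-C_w$ is invertible on $L^2$ exactly when $1-T$ is, and a bound on either inverse gives a bound on the other. In that case the RHP is uniquely solvable, and the first row $(n,m)$ of $\mu$ solves
\[
n=1+K_-(Qm),\qquad m=K_+(Pn).
\]
Since $M_{12}=\delta^{-1}C(Pn)$ and $P(n-1)\in L^1$, we get $-2\pi i\,u=\int Pn$ whenever $\int P$ exists.

The matrix $\sigma_2\overline{M(\bar z)}\sigma_2$ solves the RHP with coefficients $(\bar q,\bar p)$. Hence $v[p,q]=-\overline{u[\bar q,\bar p]}$. The same relation holds for \eqref{uj}, so from now on we consider only $u$.

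\begin{lemma}[Comparison]\label{compare}
Suppose that $\|(1-T)^{-1}\|\lesssim1$ and that $\int P$ exists. Given $f_1,f_2\in L^1\cap L^2$, put
\[
\tilde m=K_+f_1,\qquad\tilde n=1+K_-f_2,\qquad E_1=P\tilde n-f_1,\qquad E_2=Q\tilde m-f_2 .
\]
Then
\begin{align}
-2\pi i\,u&=\int f_1+\int(\tilde nE_1-\tilde mE_2)+\mathcal R,\label{var}\\
\mathcal R&=-2\int E_2\,K_+E_1+\int Pe_1\,K_-E_2-\int Qe_2\,K_+E_1,\label{rem}
\end{align}
where $\|e_1\|_2+\|e_2\|_2\lesssim\|K_+E_1\|_2+\|K_-E_2\|_2$.
\end{lemma}

\begin{proof}
Let $e_1=n-\tilde n$ and $e_2=m-\tilde m$, and put
\[
F_1=Pn-f_1=Pe_1+E_1,\qquad F_2=Qm-f_2=Qe_2+E_2.
\]
Then $e_1=K_-F_2$ and $e_2=K_+F_1$. In other words $(1-C_w)(e_1,e_2)=(K_-E_2,K_+E_1)$, which gives the bound. Using $1=\tilde n-K_-f_2$ and \eqref{transp}, we find
\begin{align*}
\int F_1&=\int\tilde nF_1+\int f_2e_2=\int\tilde nE_1+\int e_1(f_1+E_1)+\int f_2e_2,\\
\int e_1f_1&=-\int\tilde mF_2=-\int\tilde mE_2-\int e_2(f_2+E_2).
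\end{align*}
This is \eqref{var} with $\mathcal R=\int(e_1E_1-e_2E_2)=-\int F_2K_+E_1+\int F_1K_-E_2$. Expanding $F_1,F_2$ and using \eqref{transp} once more gives \eqref{rem}.
\end{proof}

\section{Hardy projections of oscillatory functions}\label{s.lin}

We use the following standard facts about $B$; see \cite[Chapter 2]{BCD}.

(F1) $\|fg\|_B\lesssim\|f\|_\infty\|g\|_B+\|g\|_\infty\|f\|_B$. Functions that are bounded with all their derivatives are multipliers of $B$.

(F2) $\|\Phi(f)\|_B\le C(\Phi,\|f\|_\infty)\|f\|_B$ if $f$ is real, $\Phi$ is smooth and $\Phi(0)=0$.

(F3) If $\Psi\in C_c^\infty(\R\setminus\{0\})$ and $0<y\le1$, the Fourier multiplier $\Psi(y\xi)$ maps $B$ to $L^1$ with norm $O(y^s)$. If $\psi\in C_c^\infty(\R)$, then $\|\psi Sf\|_B\lesssim\|f\|_B$.

We also need a composition estimate that does not assume $f$ is bounded.

(F4) For real $f$, $\|e^{if}-1\|_B\le C(\|f\|_B)\|f\|_B$, with $C=1$ if $s<1$.

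\noindent For $s<1$ this is immediate. For $s>1$ it follows from (F2), since $B\subset L^\infty$. For $s=1$ use $|\Delta_y^2e^{if}|\le|\Delta_y^2f|+|\Delta_yf|^2$ and $B^1_{1,\infty}\subset B^{1/2}_{2,\infty}$.

The smallness of one Hardy projection of an oscillatory function is the basic tool of \cite{Va,Do,DG}. We derive the version we need from almost analytic extensions, in the spirit of \cite{Dy,MM}.

Let $\cI$ be a compact interval. An \emph{extension} of a function $F$ supported in $\cI$ is a bounded smooth function $\tilde F$ on $\C_+$ that vanishes outside a rectangle with base $\cI$ and satisfies $\tilde F(\cdot+iy)\to F$ in $L^2$ as $y\to0$. If $G$ is analytic on the rectangle and attains boundary values in $L^2(\cI)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int FG\,dx=2i\iint G\,\dbar\tilde F\,dx\,dy
\end{equation}
whenever the right side converges absolutely. Extensions to $\C_-$ are defined in the same way, and the sign in \eqref{stokes} is then reversed.

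Let $\mathcal F$ be a family of real $C^1$ functions supported in a fixed compact set. Assume that their derivatives are equicontinuous, bounded in $X$, and at least $c_0>0$ on $\cI$.

\begin{lemma}\label{ext}
Let $\psi$ be smooth and supported in $\cI$, let $\phi\in\mathcal F$, and let $\Lambda\ge0$. In both cases below, $F$ has an extension that vanishes for $y>1$ and satisfies
\begin{equation}\label{dbar}
\|\dbar\tilde F(\cdot+iy)\|_r\lesssim A_r\,y^{s/r-1}e^{-c\Lambda y},\qquad r=1,2 .
\end{equation}

\textup{(a)} $F=\psi fe^{i\Lambda\phi}$ and $A_r=\|f\|_X$.

\textup{(b)} $F=\psi(fe^{i\Lambda\phi}-f_0e^{i\Lambda\phi_0})$ and $A_r=\varepsilon^{1/r}$, where $\varepsilon=\|f-f_0\|_B+\|\phi'-\phi_0'\|_B$. Here $\|f\|_\infty\lesssim1$, $\phi_0\in\mathcal F$, and $f_0,\phi_0$ are bounded with all their derivatives.

The constants depend on $\psi,f_0,\phi_0$ only through bounds for finitely many derivatives. For decreasing phases the same holds with an extension to $\C_-$.
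\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $\hat\eta(\xi)=e^{-\xi}\chi(\xi)$, and for any $f$ put $f^e(x+iy)=\int f(x-y\tau)\eta(\tau)\,d\tau$. The map $f\mapsto\dbar f^e(\cdot+iy)$ is the Fourier multiplier $\frac i2\xi e^{-y\xi}\chi'(y\xi)$. At height $y\le1$, (F3) and Young's inequality therefore give
\begin{gather*}
\|\dbar f^e\|_1\lesssim y^{s-1}\|f\|_B,\qquad\|\dbar f^e\|_\infty\lesssim y^{-1}\|f\|_\infty,\\
\|\dbar\phi^e\|_1\lesssim y^s\|\phi'\|_B,\qquad\|\dbar\phi^e\|_\infty\lesssim\|\phi'\|_\infty .
\end{gather*}
Since $\int\eta=1$ and $\int\tau\eta=-i$, equicontinuity gives $\phi^e=\phi+iy\phi'+o(y)$ uniformly on $\mathcal F$. So there is $y_0\le1$ such that $\operatorname{Im}\phi^e\ge c_0y/2$ on $\cI\times(0,y_0]$.

Fix an integer $\ell\ge s+2$ and let $\tilde\psi=\chi(y/y_0)\sum_{l\le\ell}\psi^{(l)}(x)(iy)^l/l!$, so that $\dbar\tilde\psi=O(y^\ell)$. In case (a) take $\tilde F=\tilde\psi f^ee^{i\Lambda\phi^e}$. Then
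\begin{equation}\label{dF}
\dbar\tilde F=\big(f^e\,\dbar\tilde\psi+\tilde\psi\,\dbar f^e+i\Lambda\tilde\psi f^e\,\dbar\phi^e\big)e^{i\Lambda\phi^e}.
\end{equation}
Powers of $\Lambda y$ are absorbed by the exponential. This proves \eqref{dbar} for $r=1$ and $r=\infty$, and H\"older's inequality gives $r=2$.

In case (b) subtract the two extensions. The $L^\infty$ bound $y^{-1}e^{-c\Lambda y}$ holds for each of them. For the $L^1$ bound, first replace $\dbar f^e,\dbar\phi^e$ in \eqref{dF} by $\dbar f_0^e,\dbar\phi_0^e$. The cost is $O(\varepsilon(y^{s-1}+\Lambda y^s)e^{-c_0\Lambda y/2})$. Every term now contains a factor $O(y^\ell)$. Replacing the remaining $f^e,\phi^e$ by $f_0^e,\phi_0^e$ then costs $O(\varepsilon(1+\Lambda)^2y^\ell e^{-c_0\Lambda y/2})$, because $\|f-f_0\|_1+\|\phi-\phi_0\|_1\lesssim\varepsilon$. This proves the case $r=1$, and $r=2$ follows as before.
\end{proof}

For $F\in L^2$, let $\cN_\pm(F)$ be the infimum of
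\[
\|F_0\|_2+\int_\R\Big\|\sum_{l\ge1}|\dbar\tilde F_l(\cdot+iy)|\Big\|_2\,dy
\]
over $L^2$-convergent decompositions $F=\sum_{l\ge0}F_l$ of the following kind. Each $F_l$ with $l\ge1$ is supported in a compact interval of $D_+\cup D_-$, and $\tilde F_l$ is an extension into $\Sigma_\pm$. These quantities are subadditive. Lemma~\ref{ext} extends functions that oscillate like $e^{\pm it\theta}$ into $\Sigma_\pm$.

\begin{lemma}\label{hardy}
We have $\|K_+F\|_2\lesssim\cN_-(F)$, $\|K_-G\|_2\lesssim\cN_+(G)$, and $|\int G\,K_+F|\lesssim\cN_-(F)\,\cN_+(G)$.
\end{lemma}

\begin{proof}
First let the decompositions be finite, with $F_0=G_0=0$. For $z\in\Sigma_+$, \eqref{stokes} gives
\[
CF(z)=\frac1\pi\sum_l\iint\frac{\sgn(\operatorname{Im}\zeta)\,\dbar\tilde F_l(\zeta)}{\zeta-z}\,dA(\zeta).
\]
Convolution with $(x+iy)^{-1}$ is bounded on $L^2$ uniformly in $y\ne0$. By Minkowski's inequality, the $L^2$ norm of $1_{\Sigma_+}CF$ on every horizontal line is bounded by a multiple of the quantity defining $\cN_-(F)$. Taking boundary values gives the first estimate, and the second is symmetric. The third follows from \eqref{stokes}, applied to each $G_l$ and the analytic function $CF$. Infinite decompositions are handled by $L^2$ limits. The terms $F_0,G_0$ are handled by the boundedness of $K_\pm$, the first two estimates and \eqref{transp}.
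\end{proof}

We record the rescaled form of Lemma~\ref{ext}, writing $\cN$ for the appropriate one of $\cN_\pm$. If $F(R\,\cdot)$ is as in case (b), then \eqref{stokes} and \eqref{dbar} give
\begin{equation}\label{rough}
\Big|\int F\Big|+\cN(F)^2\lesssim R\,\varepsilon\,(1+\Lambda)^{-s}.
\end{equation}
Suppose instead that $F(R\,\cdot)$ is as in case (a), with a uniformly smooth phase, and that the amplitude of $F$ has size $A$ at scale $R$. Then $s$ may be taken arbitrarily large, and
\begin{equation}\label{smooth}
R^{-1}\Big|\int F\Big|+R^{-1/2}\cN(F)\lesssim_\ell A\,(1+\Lambda)^{-\ell}\quad\text{for every }\ell.
\end{equation}

\section{Approximation of the scalar factor}\label{s.delta}

Recall that $\Omega=\exp S(1_{D_-}L)$, where the exponent is purely imaginary. In particular $\Omega^{-1}=\overline\Omega$.

In the setting of Theorem~\ref{main}(ii) we decrease $s$, keeping $\min_j\frac1{k_j+1}<s<1$. Continuity, and interpolation between $L^1$ and the original $B$, then improve $O_B(1)$ in (D) to $O_B(o(1))$. We assume from now on that this has been done.

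\begin{lemma}\label{omega}
Away from the stationary points, $\Omega$ is locally in $X$, uniformly on unit intervals near infinity. At a stationary point, translated to $\lambda_j=0$,
\[
\Omega(x)=\exp i\big(2\omega_j+2\epsilon_j\nu_j\ln|x|+x(c_1+c_2\ln|x|)\big)+O_B(\varepsilon_R)
\]
with real constants $c_1,c_2$, where:

\textup{(a)} In Theorem~\ref{main}\textup{(i)}, $c_2=-\epsilon_j\dot L/\pi$. Here $\varepsilon_R=R^{\gamma_j}$ if $\gamma_j<2$, and $\varepsilon_R=R^2\ln(1/R)$ if $\gamma_j=2$.

\textup{(b)} In Theorem~\ref{main}\textup{(ii)}, $c_1=c_2=0$ and $\varepsilon_R=\eta(\max(R,h_j))(1+|\ln(R/h_j)|)$, where $\eta$ is bounded and $\eta(0+)=0$.
\end{lemma}

\begin{proof}
By (F1), (F2) and (E), $L$ is locally in $X$ away from the $\lambda_j$, uniformly near infinity. On a given interval, the nearby part of $1_{D_-}L$ is handled by (F3). The distant part contributes to $S(1_{D_-}L)$ a smooth function whose derivatives are $O(\|L\|_1)$. Now (F4) proves the first assertion.

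Let $\gamma=\gamma_j$. By (F1) and (F2), $L$ has exponent $\gamma$ at $0$. For a small $r_0$ write
\[
1_{D_-}L=(L(0)+\dot Lx)\,1_{D_-\cap(-r_0,r_0)}+e .
\]
By direct integration, the image of the first term under $S$ is, near $0$, the sum of $\frac{\epsilon_j}{\pi i}(L(0)+\dot Lx)\ln|x|$ and a smooth imaginary function. The function $e$ is real and integrable, and $e=O_B(R^\gamma)$. In particular $\int_{|y|\lesssim R}|e|\lesssim R^{1+\gamma}$.

To estimate $Se(x)$ for $|x|\sim R$, split $e$ smoothly into parts supported where $|y|\ll R$, $|y|\sim R$ and $|y|\gg R$. The first part gives a smooth function of size $R^\gamma$. The second gives $O_B(R^\gamma)$, by (F3). In the third we use
\[
\frac1{y-x}=\frac1y+\frac x{y(y-x)}=\frac1y+\frac x{y^2}+\frac{x^2}{y^2(y-x)},
\]
taking the first form if $\gamma<1$ and the second if $\gamma>1$. The last fraction contributes a smooth function of size $R\int_{|y|>R}|e|y^{-2}$ or $R^2\int_{|y|>R}|e||y|^{-3}$, respectively.

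In case (a) this size is $O(\varepsilon_R)$. The integral of $e/y$, and that of $xe/y^2$ if $\gamma>1$, may be extended to all of $\R$ at a cost of $O(R^\gamma)$. Thus $\omega_j(0+)$ exists and $S(1_{D_-}L)$ has the stated expansion. The constant term is $2i\omega_j(0+)$ because
\[
\frac{L(0)}{\pi i}\int_{D_-\cap\{r<|y|<r_0\}}\frac{dy}y=2i\epsilon_j\nu_j\ln\frac r{r_0}.
\]

In case (b) the same splitting, with the integral of $e/y$ left truncated at $|y|=R$, gives
\[
S(1_{D_-}L)=2i\omega_j(R)+2i\epsilon_j\nu_j\ln|x|+O_B(o(1)).
\]
Moreover $r|\omega_j'(r)|\lesssim\sup_{|y|=r}|L(y)-L(0)|$ for small $r$, which bounds $\omega_j(R)-\omega_j(h_j)$ as required. In both cases (F4) finishes the proof.
\end{proof}

\section{Unique solvability of oscillatory RHPs}\label{s.solv}

The next lemma is a quantitative form of the positivity argument in Zhou's vanishing lemma \cite{Zh}. It does not assume that $p,q$ decay.

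\begin{lemma}\label{pos}
Let $p,q\in L^\infty$, with $pq$ real and $\sup|p-\bar q|\le2-\eta$. Let $\delta$ be analytic off $\R$ and satisfy \eqref{delta}, with $\delta^{\pm1}$ bounded. Define $T$ by \eqref{PQT}. Then $\|(1-T)^{-1}\|\le C(\eta,\|p\|_\infty)$ for all $t$ and all real phases.
\end{lemma}

\begin{proof}
The Hermitian matrix $\frac12(J+J^*)$ has a diagonal entry equal to $1$, and its determinant is
\[
1+pq-\tfrac14|p+\bar q|^2=1-\tfrac14|p-\bar q|^2 .
\]
So it is uniformly positive definite, and $1+pq$ is bounded below. By the Lax-Milgram lemma, $\Phi\mapsto-C_-(\Phi J)$ is boundedly invertible on rows in $H_2(\C_-)$. Hence $(\Phi_+,\Phi_-)\mapsto\Phi_+-\Phi_-J$ is an isomorphism from $H_2(\C_+)\times H_2(\C_-)$ onto $L^2$. Substituting $\Phi_\pm=F_\pm\delta_\pm^{\sigma_3}$ shows the same for $J^\delta$.

The equation $(1-C_w)\mu=G$ says exactly that $F_\pm:=\mu(I\pm w^\pm)-G$ lie in $H_2(\C_\pm)$. A pair $(F_+,F_-)$ comes from some $\mu$ in this way if and only if $F_+-F_-J^\delta=G(J^\delta-I)$. So $\mu$ exists, is unique, and satisfies $\|\mu\|_2\lesssim\|G\|_2$.
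\end{proof}

\begin{theorem}\label{solv}
Let $p,q\in L^2$ be continuous and vanish at infinity, with $1+pq>0$. Let $\theta$ be real and differentiable almost everywhere, with $\theta'\ne0$ almost everywhere. Then $\|(1-T)^{-1}\|\lesssim1$ for large $t$, and the RHP is uniquely solvable.
\end{theorem}

\begin{proof}
For each $x$, the function
\[
\tau\mapsto|e^\tau p-e^{-\tau}\bar q|^2=e^{2\tau}|p|^2+e^{-2\tau}|q|^2-2pq
\]
is convex, with infimum $2|pq|-2pq<4$. A value of $\tau$ that makes it less than $4$ at one point does so nearby, and $\tau=0$ works for large $|x|$. A partition of unity therefore gives $c=e^\tau$, with $\tau\in C_c^\infty$ real, such that $\sup|cp-\bar q/c|<2$. Lemma~\ref{pos} applies to $(cp,q/c)$, with the same $\delta$. Also
\begin{equation}\label{similar}
cTc^{-1}=K_+(cP)K_-(Q/c)+\tfrac12[c,S]PK_-(Q/c).
\end{equation}
The commutator $[c,S]$ is Hilbert-Schmidt and independent of $t$. So the last term tends to $0$ in norm, provided that $(PK_-)^*=K_-\overline P$ tends to $0$ strongly.

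It remains to show that $K_-(fe^{it\theta})\to0$ for each $f\in L^2$. By symmetry, assume that $f$ vanishes off $D_+$. Let $\hat\eta\in C_c^\infty(0,\infty)$ and put
\[
G_t(x)=\int\eta(y)\,(fe^{it\theta})(x-y/t)\,dy .
\]
Then $C_-G_t=0$. By dominated convergence, $e^{-it\theta}G_t\to\hat\eta(\theta')f$ in $L^2$. Hence $\limsup\|C_-(fe^{it\theta})\|_2\le\|(1-\hat\eta(\theta'))f\|_2$, and the right side can be made arbitrarily small.
\end{proof}

\section{Reduction to model cases}\label{s.red}

The following proposition is proved in Section~\ref{s.model}. In it, $\Theta$ is one of the phases in (B), $K_\pm$ and $\epsilon$ are formed with $\Theta$, and
\[
\kappa>-1,\qquad\nu=-\tfrac1{2\pi}\ln(1+\kappa),\qquad Z(\xi)=|\xi|^{2i\epsilon\nu}e^{-i\Theta(\xi)}.
\]

\begin{proposition}\label{model}
There are constants $U,W$ and functions $\sn,\sm$, analytic in a double sector around $\R\setminus\{0\}$, with the following properties.

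\textup{(a)} The functions $\sn-1$ and $\sm$ lie in $L^2(\R)$ and are $O(|z|^{-1/2})$ in the sector. At infinity, $\sm=U/z+O(z^{-2})$ and $\sn=1+W/z+O(z^{-2})$.

\textup{(b)} Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $\chi_\rho=\chi(\cdot/\rho)$. As $\rho\to\infty$, the following hold up to errors $O(\rho^{-\infty})$, measured in $L^2$ in the first line:
\begin{align*}
K_+(\chi_\rho Z\sn)&=\sm,&\kappa K_-(\chi_\rho Z^{-1}\sm)&=\sn-1,\\
\int\chi_\rho Z\sn&=-2\pi iU,&\kappa\int\chi_\rho Z^{-1}\sm&=-2\pi iW.
\end{align*}

\textup{(c)} For an extremum, $\sn$ is even, $\sm$ is odd and $W=0$. For an increasing inflection with $\kappa\ne0$, we have $W\ne0$. If $\kappa=0$, then $\sn=1$ and $U\ne0$.
\end{proposition}

\subsection{The approximate solution}
Use the proposition with $\Theta=\Theta_j$ and $\kappa=p(\lambda_j)q(\lambda_j)$, and mark its output with the index $j$. In the coordinate $x=\lambda-\lambda_j$, for $0\le\tau\le1$, put
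\begin{gather*}
\Phi^\tau=2\omega_j+2\epsilon_j\nu_j\ln|x|+\tau x(c_1+c_2\ln|x|)-t\theta(\lambda_j)-t\Theta_j(x)\Big(1+\tau\frac{k_j+1}{k_j+2}\dot g_jx\Big),\\
P_j^\tau=(p(\lambda_j)+\tau\dot px)e^{i\Phi^\tau},\qquad Q_j^\tau=(q(\lambda_j)+\tau\dot qx)e^{-i\Phi^\tau}.
\end{gather*}
Then $P_j^0=A_jZ_j(x/h_j)$ and $Q_j^0=A_j'Z_j^{-1}(x/h_j)$, where $A_jA_j'=\kappa$ and $u_j=A_jU_jh_j$.

Let $\psi$ be an even bump on $|x|\sim1$ with $\sum_{R\in2^{\mathbb Z}}\psi(x/R)=1$ for $x\neq0$. Let $\chi_j=\sum_{R\le R_0}\psi(x/R)$, with $R_0$ small and fixed. Define
\begin{gather*}
n_j=\sn_j(x/h_j),\qquad m_j=A_j\sm_j(x/h_j),\qquad\tilde n=1+\sum_j(n_j-1),\qquad\tilde m=\sum_jm_j,\\
f_1=\sum_j\chi_jP_j^0n_j,\qquad f_2=\sum_j\chi_jQ_j^0m_j,\qquad E_1=P\tilde n-f_1,\qquad E_2=Q\tilde m-f_2.
\end{gather*}
On the support of $\chi_j$, the signs of $\theta'$ and $\Theta_j'$ agree. So Proposition~\ref{model}(b) gives $\tilde m=K_+f_1$ and $\tilde n=1+K_-f_2$, up to $O(t^{-\infty})$ in $L^2$. Such errors change every term in Lemma~\ref{compare} by $O(t^{-\infty})$, and we omit them. To the same accuracy,
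\begin{equation}\label{moments}
\int\chi_jP_j^0n_j=-2\pi i\,u_j,\qquad\int\chi_jQ_j^0m_j=-2\pi i\,W_jh_j .
\end{equation}
The existence of $\int P$ is checked below. Theorem~\ref{solv} and Lemmas~\ref{compare} and~\ref{hardy} then yield
\begin{equation}\label{master}
u=\sum_ju_j-\frac1{2\pi i}\int(\tilde nE_1-\tilde mE_2)+O\big(\cN_-(E_1)^2+\cN_+(E_2)^2\big).
\end{equation}

Put $n_j^*=\tilde n-n_j$ and $m_j^*=\tilde m-m_j$. We split $E_1=E_1^{\rm out}+\sum_j(E_{1,j}^{\rm I}+E_{1,j}^{\rm II}+E_{1,j}^{\rm III})$, where
\begin{align*}
E_1^{\rm out}&=\Big(1-\sum_j\chi_j\Big)P\tilde n,&E_{1,j}^{\rm I}&=\chi_j(P-P_j^1)\tilde n,\\
E_{1,j}^{\rm II}&=\chi_j(P_j^1-P_j^0)\tilde n,&E_{1,j}^{\rm III}&=\chi_jP_j^0n_j^* .
\end{align*}
We split $E_2$ in the same way, with $Q,m$ in place of $P,n$. Its estimates are identical to those for $E_1$, except where stated.

The terms near $\lambda_j$ are further divided into dyadic pieces by $\psi(x/R)$. We treat the two sides of $\lambda_j$ separately and rescale each piece to unit size. The large parameter then becomes $\Lambda_R=tR^{k_j+1}=(R/h_j)^{k_j+1}$. By Proposition~\ref{model}(a) and Cauchy's estimates, $\tilde n,\tilde m,n_j,m_j$ have size $(1+h_j/R)^{1/2}$ at scale $R$. On the support of $\chi_j$ we also have, with all derivatives,
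\begin{equation}\label{far}
n_j^*=\sum_{l\ne j}\frac{W_lh_l}{\lambda-\lambda_l}+O(h^2),\qquad m_j^*=\sum_{l\ne j}\frac{u_l}{\lambda-\lambda_l}+O(h^2).
\end{equation}

\subsection{Localization}
On the support of $E_1^{\rm out}$, the function $\tilde n$ and its derivatives are bounded. Split this term by the $\varphi_l$, and apply Lemma~\ref{ext}(a) to each piece with $\Lambda=t$. By Lemma~\ref{omega}, $\|\varphi_lp\,\Omega\|_X\lesssim a_l$ for large $|l|$. So the integral of \eqref{dbar} over $y$ is $O(\mathsf w_la_lt^{-s/r})$ for $r=1,2$, with a constant $\mathsf w_l$ that depends only on $s$ and on $\theta$ near $l$. These are the weights in (E). Summing over $l$,
\begin{equation}\label{out}
\Big|\int\tilde nE_1^{\rm out}\Big|+\cN(E_1^{\rm out})^2\lesssim t^{-s}.
\end{equation}

If $\theta$ is a polynomial near infinity, use instead $\Lambda=t|\theta'(l)|$ and the phases $(\theta(l+\cdot)-\theta(l))/|\theta'(l)|$, suitably cut off. The constants in \eqref{dbar} are then independent of $l$. For $r=1$ this gives the weights $|l|^{-(\deg\theta-1)s}$. For $r=2$, bounded overlap of the supports gives the bound $(\sum a_l^2)^{1/2}t^{-s/2}$ for $\cN$. So \eqref{out} holds again.

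The factor $z/(z-\lambda)$ and its derivatives are uniformly bounded as $z\to\infty$ nontangentially, so it may be included in each piece. By dominated convergence, $\int\tilde nE_1^{\rm out}$ exists and equals the sum of the integrals of its pieces. Since $P-\tilde nE_1^{\rm out}\in L^1$, the integral $\int P$ exists too.

\subsection{Removal of the rough part}
By (D), (F1) and Lemma~\ref{omega}, the amplitudes of $P$ and $P_j^1$ differ by $O_B(\varepsilon_R)$. The derivatives of their phases differ by $t\Theta_j'(x)(g_j(x)-1-\dot g_jx)$. On integrating, the phases themselves differ by $O(t|x|^{k_j+1+\gamma_j})$. After rescaling and cutting off, Lemma~\ref{ext}(b) therefore applies with $\varepsilon\lesssim\varepsilon_R$. Equicontinuity follows from the continuity of $g_j$. We absorb $\tilde n$ or $\tilde n^2$, divided by its size, into the cutoff. Then \eqref{rough} gives
\begin{equation}\label{beta}
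\Big|\int\tilde nE_{1,j}^{\rm I}\Big|+\cN(E_{1,j}^{\rm I})^2\lesssim\Big(\sum_{R\le R_0}\beta_R^{1/2}\Big)^2,\qquad\beta_R=\frac{(R+h_j)\,\varepsilon_R}{(1+\Lambda_R)^s}.
\end{equation}
We have $\beta_R\sim h_j\varepsilon_R$ for $R\le h_j$, and $\beta_R\sim t^{-s}R^{1-(k_j+1)s}\varepsilon_R$ for $R\ge h_j$. In case (i) both ranges are geometric, so \eqref{beta} is
\[
O(h_j\varepsilon_{h_j}+t^{-s})=O(h_j^{1+\gamma_j}+h_j^3\ln t+t^{-s}).
\]

\subsection{Reduction of the smooth part}
Let $\rho_R=R\ln(1/R)$ at an extremum. Let $\rho_R=R$ at an inflection, where $c_2=0$. At scale $R$, the function $\partial_\tau^lP_j^\tau$ has a uniformly smooth nonstationary phase and an amplitude of size $(\rho_R(1+\Lambda_R))^l$. We use Taylor's formula in $\tau$, apply \eqref{smooth}, and sum over $R$. Since $\tilde n^2-n_j^2$ has size $h(1+h_j/R)^{1/2}$, we obtain
\begin{gather*}
\cN(E_{1,j}^{\rm II})^2\lesssim h_j\rho_{h_j}^2,\\
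\int\tilde nE_{1,j}^{\rm II}=\int\chi_jn_j^2\,\partial_\tau P_j^\tau\big|_{\tau=0}+O(h_j\rho_{h_j}^2+hh_j\rho_{h_j}).
\end{gather*}
All of these bounds are $O(h^3\ln^2t)$. At an inflection, the displayed integral on the right is $O(h_j^2)$, by \eqref{smooth}. At an extremum it vanishes, because $\partial_\tau P_j^\tau|_{\tau=0}$ is odd in $x$ while $\chi_j$ and $n_j^2$ are even. The same is true for $E_2$, since $m_j^2$ is even.

\subsection{Interaction of stationary points}
By \eqref{far} and \eqref{smooth}, $\cN(E_{1,j}^{\rm III})^2\lesssim h^2h_j$. At scale $R$, the function $n_j^*-n_j^*(\lambda_j)$ has size $hR$, and $(n_j^*)^2$ has size $h^2$. The same holds for $m_j^*$. Using \eqref{smooth} and \eqref{moments}, we get
\begin{align*}
\int\tilde nE_{1,j}^{\rm III}&=-2\pi i\,u_j\,n_j^*(\lambda_j)+O(h^3),\\
\int\tilde mE_{2,j}^{\rm III}&=-2\pi i\,W_jh_j\,m_j^*(\lambda_j)+O(h^3).
\end{align*}

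\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Insert these estimates and \eqref{far} into \eqref{master}. The result is
\begin{equation}\label{refined}
u=\sum_ju_j\Big(1+2\sum_{l\ne j}\frac{W_lh_l}{\lambda_j-\lambda_l}\Big)+O\Big(t^{-s}+\sum_jh_j^{1+\gamma_j}+h_*^2+h^3\ln^2t\Big).
\end{equation}
Since $W_l=0$ at extrema, this implies \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Now $P_j^1=P_j^0$ and $Q_j^1=Q_j^0$, so the terms II vanish. The outer terms and the terms III contribute $O(t^{-s}+h^2)=o(h)$.

For the terms I, fix a small $a>0$. The pieces with $R\le ah_j$ are collected into one function, which serves as $F_0$ in the definition of $\cN$. Their contribution to \eqref{master} is at most a constant times
\[
h_j\int_{|\xi|\lesssim a}(1+|\sn_j|^2+|\sm_j|^2)\,d\xi .
\]
The other pieces obey \eqref{beta}, with $\varepsilon_R$ from Lemma~\ref{omega}(b). Here we enlarge $\eta$ to cover the $o(1)$ errors in $p,q$ and the phase. If $(k_j+1)s>1$, these pieces contribute $o(h_j)$, by dominated convergence in $R/h_j$. Otherwise they contribute $O(t^{-s}\ln^3t)=o(h)$. Let $t\to\infty$ and then $a\to0$.
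\end{proof}

\section{Model Riemann-Hilbert problems}\label{s.model}

\begin{proof}[Proof of Proposition~\ref{model}]
\emph{Solvability.} Take the constants $p=|\kappa|^{1/2}$ and $q=\sgn(\kappa)|\kappa|^{1/2}$. Then $|p-\bar q|<2$ for every $\kappa>-1$. For an extremum let $\delta=(\epsilon z)^{i\epsilon\nu}$. For an increasing inflection let $\delta=1$, and for a decreasing one let $\delta=(1+\kappa)^{\pm1/2}$ in $\C_\pm$. In each case \eqref{delta} holds and $\delta_+\delta_-=|\xi|^{2i\epsilon\nu}$. By Lemma~\ref{pos}, $1-T$ is invertible for $T=\kappa K_+ZK_-Z^{-1}$.

Continue $Z$ analytically from each half-line to a thin double sector $|y|<c|x|$. We narrow this sector when needed. Within it, $|Z^{\mp1}|\lesssim e^{-c'|y||x|^k}$ on $\Sigma_\pm$. Let $\Gamma_\pm$ consist of two rays from $0$ in the $\Sigma_\pm$ part of the sector, one on each side of the imaginary axis, oriented by increasing real part. Put
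\[
\sa(z)=\frac1{2\pi i}\int_{\Gamma_-}\frac{Z(\zeta)}{\zeta-z}\,d\zeta .
\]
In a narrower sector, $|\sa(z)|\lesssim\min(|z|^{-1},|z|^{-1/4})$. We can therefore define, on $\R$,
\[
\sm=(1-T)^{-1}\sa,\qquad\sn=1+\kappa K_-(Z^{-1}\sm).
\]
Then $\sm=\sa+K_+(Z(\sn-1))$.

\emph{Proof of} (a). Let $F=C(Z(\sn-1))$ and $G=\kappa C(Z^{-1}\sm)$. Both lie in $H_2(\C_\pm)$. With $\sigma=\sigma(\operatorname{Re}z)$, define in the sector
\begin{align*}
\sm&=\sa+F,&\sn&=1+G-\sigma\kappa Z^{-1}\sm&&\text{on }\Sigma_+,\\
\sn&=1+G,&\sm&=\sa+F+\sigma Z(\sn-1)&&\text{on }\Sigma_-.
\end{align*}
Since $K_+-K_-=\sigma$, the $L^2_{\rm loc}$ boundary values from both sides are the functions already defined on $\R$. By Morera's theorem, $\sn,\sm$ are analytic across $\R\setminus\{0\}$. The $L^2$ norms of $\sn-1$ and $\sm$ on horizontal sections of the sector are bounded. The mean value inequality on discs of radius comparable to $|z|$ now gives the bound $O(|z|^{-1/2})$.

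This bound allows us to rotate the contours in $F$ and $G$. With $\Gamma_\pm$ close enough to $\R$ and $z$ between them,
\begin{equation}\label{rays}
\sm(z)=\frac1{2\pi i}\int_{\Gamma_-}\frac{Z\sn}{\zeta-z}\,d\zeta,\qquad\sn(z)=1+\frac\kappa{2\pi i}\int_{\Gamma_+}\frac{Z^{-1}\sm}{\zeta-z}\,d\zeta .
\end{equation}
The integrands decay exponentially. The expansions at infinity follow, with
\begin{equation}\label{UW}
U=-\frac1{2\pi i}\int_{\Gamma_-}Z\sn\,d\zeta,\qquad W=-\frac\kappa{2\pi i}\int_{\Gamma_+}Z^{-1}\sm\,d\zeta .
\end{equation}

\emph{Proof of} (b). Replace $\chi_\rho$ by $e^{-\tau|\xi|}$ in the four left sides, rotate the contours, and let $\tau\to0+$. By \eqref{rays} and \eqref{UW}, they converge pointwise to the right sides. The part containing $e^{-\tau|\xi|}(1-\chi_\rho)$ is a sum of dyadic pieces with $R\gtrsim\rho$ and $\Lambda=R^{k+1}$. Their amplitudes have size $O(1)$, uniformly in $\tau$. By \eqref{smooth} and Lemma~\ref{hardy}, this part contributes $O(\rho^{-\infty})$. Fatou's lemma gives (b).

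\emph{Proof of} (c). For an extremum, $Z$ is even, $\sa$ is odd, and the reflection $\xi\mapsto-\xi$ anticommutes with $K_\pm$. So $\sm$ is odd and $\sn$ is even, which forces $W=0$.

If $\kappa=0$, then $\sn=1$ and $\sm=\sa$. In this case $U\ne0$, by the classical formula
\begin{equation}\label{gamma}
\int_0^\infty\xi^{a-1}e^{-ib\xi^{k+1}}d\xi=\frac{\Gamma(\frac a{k+1})}{k+1}\,|b|^{-\frac a{k+1}}\exp\Big(-\frac{i\pi a\sgn b}{2(k+1)}\Big),\qquad a>0,
\end{equation}
in which the integral is regularized as in (b).

For an increasing inflection, $K_\pm=C_\pm$, and $Z,\sa$ do not depend on $\kappa$. The case $\kappa=0$ shows that $\sa=\lim C_+(\chi_\rho Z)\ne0$. Hence $\sm$ is a nonzero element of $H_2(\C_+)$. For real $\chi$,
\[
\lim_{\rho\to\infty}\int\chi_\rho Z^{-1}\sm=\langle\sm,\sa\rangle=\langle\sm,(1-T)\sm\rangle=\|\sm\|_2^2+\kappa\|C_-(\overline Z\sm)\|_2^2>0 .
\]
So $W\neq0$ when $\kappa\ne0$.
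\end{proof}

\section{Sharpness of the error term}\label{s.sharp}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
In all examples, $\theta$ is smooth away from the $\lambda_j$, each $g_j$ equals $1$ near $0$, and $p,q$ have compact support.

\emph{The term $t^{-s}$.} Let $q=0$ and $p=\varphi\sum_{l\ge1}2^{-ls}e^{i2^l\theta}$, where $\varphi\ge0$ is a bump supported away from the $\lambda_j$. This lacunary series lies in $B^s_{\infty,\infty}$ and has compact support, so $p\in B$. All $u_j$ vanish. At $t=2^l$, integration by parts gives $-2\pi i\,u=t^{-s}\int\varphi+O(t^{-\infty})$. This also shows that (ii) fails for $s\le\min_j\frac1{k_j+1}$.

\emph{The term $h_j^{1+\gamma_j}$.} Let $q=0$ and $p=\chi_j\cdot(\lambda-\lambda_j)_+^{\gamma_j}$. All $u_l$ vanish, and $|u|\sim h_j^{1+\gamma_j}$ by \eqref{gamma}.

In the remaining examples $p,q$ are smooth, so that $\gamma_j=2$ and $s$ is as large as we wish.

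\emph{The term $hh_*$.} If $h=h_*=h_j$ at an inflection, let $q=0$ and $p=\chi_j\cdot(\lambda-\lambda_j)$. Then $|u|\sim h^2$ by \eqref{gamma}. If $h_*\lesssim h^2$, the term is dominated by $h^3\ln^2t$. In the remaining range $h^2\ll h_*\ll h$, take $N=2$. Let $\lambda_1$ be an extremum with $p(\lambda_1)=1$ and $q(\lambda_1)=0$. Let $\lambda_2$ be an increasing inflection with $p(\lambda_2)q(\lambda_2)\neq0$. By Proposition~\ref{model}(c), $U_1W_2\ne0$ and $W_1=0$. So \eqref{refined} gives $|u-u_1-u_2|\sim hh_*$.

\emph{The term $h^3\ln^2t$.} Let $\theta=|x|^{k+1}$, and let $p=1$ and $q=x$ near $0$. We drop the index $j$. Here $\kappa=0$, $\tilde n=1$, $c_2=-1/\pi$, and the terms III vanish. By Taylor's formula, parity and \eqref{smooth},
\begin{align*}
\int E_1^{\rm II}&=\int\chi P^0\big(e^{ix(c_1+c_2\ln|x|)}-1\big)\\
&=-\frac A{2\pi^2}\,h^3\ln^2h\int\xi^2e^{-i|\xi|^{k+1}}d\xi+O(h^3\ln t).
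\end{align*}
We have $|A|=1$, and the last integral is nonzero by \eqref{gamma}. It remains to check that the other terms in \eqref{var} are smaller.

The outer terms and the terms I contribute $O(h^3\ln t)$, both to the integrals and to $\cN^2$. Since $q(0)=0$, the amplitudes of $\partial_\tau Q^\tau$ and $\partial_\tau^2Q^\tau$ have sizes $R$ and $R^2\ln(1/R)$. Hence $|\int\tilde mE_2|+\cN_+(E_2)^2\lesssim h^3\ln t$. The first two terms of \eqref{rem} are therefore $O(h^3\ln^{3/2}t)$. For the third, use $xK_+F=K_+(xF)-\frac1{2\pi i}\int F$ and $q/x\in L^2\cap L^\infty$. With \eqref{smooth}, these give
\[
\|QK_+E_1^{\rm II}\|_2\lesssim\cN_-(xE_1^{\rm II})+\Big|\int E_1^{\rm II}\Big|\lesssim h^2 .
\]
So the third term is $O(h^3\ln^{3/2}t)$ as well, and $|u-u_1|\sim h^3\ln^2t$.
\end{proof}

\section{A nonlinear van der Corput lemma}\label{s.vdc}

\begin{proof}[Proof of Theorem~\ref{vdc}]
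Let $h=t^{-1/(k+1)}$, and include $\R\setminus\cI$ in $D_+$. The interval $\cI$ is a union of $O_k(1)$ intervals $\cI'$, on each of which $\theta'$ is monotone and has a fixed sign $\sigma$. In particular $1_{D_-}L$ has bounded variation, uniformly in $\theta$. We claim that for every $f\in L^2\cap BV$ vanishing off $\cI$,
\begin{equation}\label{linvdc}
\Big|\int f\Omega e^{-it\theta}\Big|+\|K_+(f\Omega e^{-it\theta})\|_2^2\lesssim h,
\end{equation}
with a constant depending only on $k$ and the variations of $f$ and $L$.

Let $r=8/7$. Any $G\in BV$ satisfies $\|\Delta_yG\|_r\le\operatorname{Var}(G)|y|^{1/r}$. The operator $S$ is bounded on $L^r$ and commutes with translations, and $S(1_{D_-}L)$ is imaginary. So $F=f\Omega$ is bounded, and $\|\Delta_yF\|_r\lesssim|y|^{1/r}$. Its mollification $F_y$ at scale $y$ therefore satisfies $\|F-F_y\|_r+y\|F_y'\|_r\lesssim y^{1/r}$.

For $\xi\ge0$ let $\Phi=t\theta+\sigma\xi x$ on $\cI'$, so that $|\Phi'|=t|\theta'|+\xi$. Divide $\cI'$ into the intervals
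\[
\cI_0=\{h|\Phi'|\le1\},\qquad\cI_l=\{2^{l-1}<h|\Phi'|\le2^l\}\quad(l\ge1).
\]
The interval $\cI_l$ is empty if $2^l<h\xi$. The standard sublevel estimate $|\{x\in\cI:|\theta'|\le a\}|\le C_ka^{1/k}$ gives $|\cI_l|\lesssim2^{l/k}h\le2^lh$. For $l\ge1$ take $y=2^{-l}h$. Apply the first derivative test \cite[Chapter VIII]{St} to $F_y$, and H\"older's inequality to $F-F_y$ and $F_y'$. This gives
\[
\Big|\int_{\cI_l}Fe^{-i\Phi}\Big|\lesssim y+|\cI_l|^{1/8}y^{7/8}\lesssim2^{-3l/4}h,
\]
and the final bound is trivial for $l=0$. The sum over $l$ is $O(h(1+h\xi)^{-3/4})$.

These bounds are uniform if $f$ is truncated to bounded intervals. Since $K_+1_{\cI'}=C_\sigma1_{\cI'}$, Plancherel's theorem gives the $L^2$ estimate in \eqref{linvdc}. They are also uniform if $f$ is multiplied by $z/(z-x)$, whose variation is $\pi|z|/|\operatorname{Im}z|$. Taking $\xi=0$ and using dominated convergence in $l$, we see that the integral in \eqref{linvdc} exists and is $O(h)$. This proves the claim.

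In case (i), Lemma~\ref{pos} bounds $(1-T)^{-1}$ for all $t$. In case (ii), \eqref{linvdc} shows that $\|K_-(\overline P\varphi)\|_2=\|K_+(P\bar\varphi)\|_2\to0$ for every $\varphi\in C_c^\infty$, uniformly in $\theta$. The function $c$ in \eqref{similar} does not depend on $\theta$. So the proof of Theorem~\ref{solv} bounds $(1-T)^{-1}$ for $t\ge t_0$, uniformly in $\theta$. In both cases, Lemma~\ref{compare} with $f_1=f_2=0$ gives
\[
|u|\lesssim\Big|\int P\Big|+\|K_+P\|_2^2\lesssim h.\qedhere
\]
\end{proof}

\end{document}
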